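\documentclass[a4paper,UKenglish]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\tptl}{\mathsf{TPTL}}
\newcommand{\mtl}{\mathsf{MTL}}
\newcommand{\mitl}{\mathsf{MITL}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\emitl}{\mathsf{EMITL}}
\newcommand{\pn}{\mathsf{PnEMTL}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\since}{\mathbin{\mathsf{S}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\early}{\mathsf{early}}
\newcommand{\late}{\mathsf{late}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Non-Adjacency as Monotonicity: A Short Decision Procedure for Timed
Temporal Logic with Freeze Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
One-variable Timed Propositional Temporal Logic with until and since
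(1-TPTL[U,S]) is undecidable. Krishna, Madnani, Mazo and Pandya proved that
satisfiability over finite timed words becomes EXPSPACE-complete when the
intervals are \emph{non-adjacent}, and that the same holds for PnEMTL, a logic
with Pnueli automata modalities. Their proof is a chain of reductions ending in
another decidable timed logic. We give a short direct proof for both logics.
As the frozen time moves through one unit interval, non-adjacency makes the
behaviour of an automaton on every other unit interval change monotonically, and
hence only a bounded number of times. A few sample times per unit interval can
therefore stand in for all frozen times. The only external result used for the
upper bound is Savitch's theorem.
\end{abstract}

\section{Introduction}
Metric Temporal Logic ($\mtl$) and Timed Propositional Temporal Logic ($\tptl$)
add quantitative time to $\ltl$ \cite{AH93,AH94}. The first attaches intervals to
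the modalities. The second has a freeze quantifier $x.\varphi$, which stores the
current time stamp in $x$, and constraints $T-x\in I$, which measure the distance
from the stored time. Both logics are undecidable in the presence of $\until$ and
$\since$. For $\mtl$ it is enough to forbid punctual intervals, which gives the
EXPSPACE-complete logic $\mitl$ \cite{AFH96}. For $\tptl$ this is not enough,
since two intervals that touch can be conjoined into a punctual one.

Krishna, Madnani, Mazo and Pandya \cite{KMMP21,KMMP23} proposed to forbid touching
intervals under a common quantifier. They proved that the resulting logic,
\emph{non-adjacent} 1-$\tptl$, has an EXPSPACE-complete satisfiability problem,
and that so does non-adjacent $\pn$. The proof in \cite{KMMP21} abstracts timed
words by interval words, normalizes these and divides them into types, and
translates an automaton for each type into $\pn$. It then oversamples the models
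and eliminates the Pnueli modalities, with a case analysis for overlapping
intervals. Finally it removes two-sided intervals and invokes Ho's decision
procedure for $\emitl_{0,\infty}$ \cite{Ho19}.

\head{Contributions.} We prove the same theorem (Theorem~\ref{thm:main}) without
these reductions and without assuming that any timed logic is decidable.

A freeze subformula is evaluated by a finite automaton whose guards refer to the
frozen time $t$. The difficulty is that a unit of time may contain arbitrarily
many positions, each with its own $t$. Let $t$ move through $[n,n+1)$. On the part
of the word lying in $[n+c,n+c+1)$, only comparisons with the constant $c$ can
change their value. For $c\neq0$, non-adjacency says that these comparisons are
all lower bounds or all upper bounds. So the set of pairs of states between which
the automaton can cross this part only shrinks or only grows. If the state set is
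$Q$, it changes at most $|Q|^2$ times. It follows that boundedly many sample times
in $[n,n+1)$ determine the truth value at every position there
(Lemma~\ref{lem:sample}).

The rest is routine. {\bf 1)} Both logics are translated into such automata
(Lemma~\ref{lem:auto}). {\bf 2)} A nondeterministic algorithm guesses a model from
left to right and runs the automata for the nearby samples only
(Section~\ref{sec:sat}). We also include the lower bound, so that the whole
theorem is proved here.

\head{Related Work and Discussion.} The closest work is \cite{KMMP21}. From it we
take the anchor position, the use of witness propositions, and the idea of cutting
runs at integer times. Its appendix also observes, in treating overlapping
intervals, that a unit interval cannot contain both a shifted upper end point and
a shifted lower end point. Our addition is to turn this observation into a
monotone chain of relations and to count its changes. Later extensions to two-way
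alternating automata \cite{KMMP21b} and to partial adjacency \cite{KMNP24} build
on the theorem or on its reductions.

Keeping only the extreme members of a group of timing obligations is a familiar
idea for $\mitl$ \cite{AFH96}. It underlies the interval semantics of Brihaye,
Esti\'evenart and Geeraerts \cite{BEG13}, which our pairs of samples resemble, and
the recent simple procedure of Bouyer, Srivathsan and Vishwanath for future
$\mitl$ \cite{BSV26}. Multi-variable $\tptl$ with one-sided intervals is treated
in \cite{KMMP23b,HKMMP25}. The remaining ingredients are standard: the tableau for
$\ltl$ with past \cite{LPZ85,VW86}, the combination of a forward and a backward
subset construction as in bimachines \cite{Sch61}, and the ordering of fractional
parts from the region construction \cite{AD94}. The lower bound adapts the usual
encoding of exponential-space computations \cite{AH93,AFH96}.

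\section{Preliminaries}
A \emph{timed word} over a finite alphabet is a sequence
$\rho=(\sigma_1,\tau_1)\dots(\sigma_N,\tau_N)$ of letters and real time stamps,
with $N\ge1$ and $0=\tau_1\le\dots\le\tau_N$. For $n\in\mathbb Z$, \emph{block $n$}
of $\rho$ is the possibly empty sequence of positions $j$ with
$\tau_j\in[n,n+1)$. Formulae are interpreted over timed words whose letters are
non-empty subsets of a finite set $\Sigma$ of propositions. Intervals are
non-empty, may be open or closed on either side, and have end points in
$\mathbb Z\cup\{\pm\infty\}$.

\head{One-Variable $\tptl$.} As in \cite{KMMP21}, formulae are in negation normal
form:
\[
\varphi::=a\mid\neg a\mid\top\mid\bot\mid T-x\in I\mid x.\varphi\mid
\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\until\varphi\mid
\varphi\since\varphi\mid\G\varphi\mid\Hi\varphi .
\]
A constraint $x-T\in I$ is always rewritten as $T-x\in-I$. A formula is evaluated
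at a position $j$ with a real value $v$ for $x$. The constraint $T-x\in I$ holds
iff $\tau_j-v\in I$, and $x.\varphi$ holds iff $\varphi$ holds at $j$ with the
value $\tau_j$. The modalities are strict. Thus $\alpha\until\beta$ holds at $j$
iff $\beta$ holds at some $j'>j$ and $\alpha$ holds strictly between $j$ and $j'$,
and $\G\alpha$ holds at $j$ iff $\alpha$ holds at all $j'>j$. The modalities
$\since$ and $\Hi$ are their mirror images. A formula is \emph{satisfiable} if it
holds at position $1$ of some timed word with $v=0$.

\section{Non-Adjacent 1-$\tptl$ and $\pn$}
We recall the two logics of \cite{KMMP21}. A set of intervals is
\emph{non-adjacent} if for all members $I,I'$, equal or not, $\sup I=\inf I'$
implies $\sup I=0$.

\head{Non-Adjacent 1-$\tptl$.} A formula is non-adjacent if, for each occurrence
of a freeze quantifier, the intervals of the constraints that it binds form a
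non-adjacent set. Constraints outside all quantifiers are unrestricted.

\head{Non-Adjacent $\pn$.} Formulae are built from $\Sigma$ with $\wedge$, $\neg$
and the modalities
\[
\mathcal F^k_{I_1,\dots,I_k}(B_1,\dots,B_{k+1})(S),\qquad
\mathcal P^k_{I_1,\dots,I_k}(B_1,\dots,B_{k+1})(S).
\]
Here $S$ is a finite set of formulae, each $B_w$ is an NFA over $2^S$, and
$\{I_1,\dots,I_k\}$ is a non-adjacent set of intervals in $[0,\infty)$. Let $S_j$
be the set of members of $S$ that hold at position $j$. The $\mathcal F$ formula
holds at $i$ iff there are positions $i=i_0\le i_1\le\dots\le i_{k+1}=N$ such that
$\tau_{i_w}-\tau_i\in I_w$ for $1\le w\le k$, and $B_w$ accepts
$S_{i_{w-1}}\dots S_{i_w}$ for $1\le w\le k+1$. The $\mathcal P$ formula is the
mirror image: the positions satisfy $i=i_0\ge\dots\ge i_{k+1}=1$ and
$\tau_i-\tau_{i_w}\in I_w$, and the segments are read from right to left. A
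formula is satisfiable if it holds at position $1$ of some timed word.

\head{Size of Formulae.} We write $\ell$ for the length of the input, which
consists of $\Sigma$ and the formula. Constants are written in binary.

\section{Anchored Automata and Sampling}
A \emph{lower bound} is an expression $d\ge c$ or $d>c$, and an \emph{upper bound}
is an expression $d\le c$ or $d<c$. The integer $c$ is its \emph{constant}. An
\emph{anchored automaton} $A=(Q,Q_0,F,\Delta)$ is an NFA with initial states $Q_0$
and final states $F$. Each transition carries a letter and a finite set of bounds
(its \emph{guard}), and is either \emph{marked} or unmarked. We call $A$
\emph{separated} if $0$ is not one of its constants and no constant occurs both in
a lower bound and in an upper bound.

It is useful to measure the two kinds of bounds from different times. Let $\rho$
be a timed word and let $s,t$ be reals. A transition is \emph{$(s,t)$-enabled at
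$j$} if its letter is $\sigma_j$, its lower bounds hold for $d=\tau_j-s$, and its
upper bounds hold for $d=\tau_j-t$. For a position $i$, the \emph{anchor}, put
$A(\rho,i;s,t)=1$ if there is a path of $N$ transitions from $Q_0$ to $F$ whose
$j$th transition is $(s,t)$-enabled at $j$ and is marked exactly when $j=i$.
Otherwise put $A(\rho,i;s,t)=0$. The value we are interested in is
\[
A(\rho,i)=A(\rho,i;\tau_i,\tau_i).
\]
Decreasing $s$ or increasing $t$ can only enable more transitions. Hence
\begin{equation}\label{eq:sandwich}
A(\rho,i;t,s)\ \le\ A(\rho,i)\ \le\ A(\rho,i;s,t)
\qquad\text{whenever }s\le\tau_i\le t .
\end{equation}
The next lemma says that a few choices of $s$ and $t$ make these inequalities
tight for all anchors in a block.

\begin{lemma}[Sampling]\label{lem:sample}
Let $A$ be separated, with state set $Q$ and constants in $[-C,C]$. For every
timed word $\rho$ and every $n\ge0$ there is a set $Z\subseteq[n,n+1)$ with
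$|Z|\le4C|Q|^2+2$ such that, for each position $i$ in block $n$, some $s,t\in Z$
satisfy
\[
s\le\tau_i\le t\qquad\text{and}\qquad A(\rho,i;t,s)=A(\rho,i;s,t).
\]
\end{lemma}
\begin{proof}
For $c\in\mathbb Z$ and $s,t\in[n,n+1)$, let $M_c(s,t)$ be the set of pairs
$(p,q)$ such that $A$ can cross block $n+c$ from $p$ to $q$ by unmarked
$(s,t)$-enabled transitions. For an empty block this is the identity relation.

If $j$ is in block $n+c$, then $\tau_j-s$ and $\tau_j-t$ lie in $(c-1,c+1)$. So a
bound whose constant differs from $c$ has the same truth value at $j$ for all
$s,t\in[n,n+1)$. Since $A$ is separated, there are three cases.
\begin{itemize}
\item $c$ is not a constant of $A$. Then the transitions enabled in block $n+c$ do
not depend on $(s,t)$. This case includes $c=0$ and $|c|>C$.
\item $c$ occurs only in lower bounds. Then $M_c(s,t)=M_c(s,s)$, and this set can
only shrink as $s$ increases.
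\item $c$ occurs only in upper bounds. Then $M_c(s,t)=M_c(t,t)$, and this set can
only grow as $t$ increases.
\end{itemize}
Let $i$ run through block $n$ from left to right. For each $c$, the sets
$M_c(\tau_i,\tau_i)$ form a monotone chain of subsets of $Q\times Q$. The chain
changes at most $|Q|^2$ times, and it is constant for all but at most $2C$ values
of $c$. Cut block $n$ wherever one of the chains changes. This leaves at most
$2C|Q|^2+1$ segments. Let $Z$ consist of the first and last time stamps of the
segments.

Given $i$, let $s$ and $t$ be the first and last time stamps of its segment. For
every $c$ we have $M_c(s,s)=M_c(t,t)$, and so $M_c(s,t)=M_c(t,s)$ by the three
cases. In block $n$, which contains the anchor, the pairs $(s,t)$ and $(t,s)$
enable the same transitions. An accepting path for either pair therefore becomes
one for the other if we replace its part in each block other than $n$ by a path
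with the same end states. \qed
\end{proof}

\noindent{\it Example.} Suppose $A$ looks for a $b$ at a distance in $[1,2]$ from
the time $t\in[n,n+1)$. It finds one in block $n+1$ iff the last $b$ of that block
occurs no earlier than $t+1$. It finds one in block $n+2$ iff the first $b$ of
that block occurs no later than $t+2$. Each answer changes at most once as $t$
increases. With the interval $[1,1]$, the answer for block $n+1$ would change
whenever $t+1$ passes a $b$.

\section{1-$\tptl$ and $\pn$ to Anchored Automata}
Fix a non-adjacent formula $\varphi$ of either logic. Let $\Theta$ be the set of
its subformulae that begin with a freeze quantifier or with $\mathcal F$ or
$\mathcal P$. The truth of a member of $\Theta$ depends only on the word and the
position, so we can record it in the letters. Let $\Gamma$ consist of the subsets
of $\Sigma\cup\Theta\cup\{\eq\}$ that meet $\Sigma$, where $\eq$ is a new symbol.

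\begin{lemma}\label{lem:auto}
In time $2^{O(\ell)}$ one can construct anchored automata $A_0$ and $A_\theta$
$(\theta\in\Theta)$ over $\Gamma$, with every $A_\theta$ separated, such that
$\varphi$ is satisfiable iff some timed word $\rho$ over $\Gamma$ satisfies:
\begin{itemize}
\item[(a)] for all $j$: $\eq\in\sigma_j$ iff $j>1$ and $\tau_{j-1}=\tau_j$;
\item[(b)] $A_0(\rho,1;0,0)=1$;
\item[(c)] for all $\theta\in\Theta$ and all $i$: $A_\theta(\rho,i)=1$ iff
$\theta\in\sigma_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Say that $\theta$ is \emph{correctly recorded} in $\rho$ if $\theta\in\sigma_j$
exactly at the positions $j$ where $\theta$ holds. We construct $A_\theta$ with
the following property.
\begin{itemize}
\item[($*$)] If (a) holds and the proper subformulae of $\theta$ in $\Theta$ are
correctly recorded, then $A_\theta(\rho,i)=1$ iff $\theta$ holds at $i$.
\end{itemize}
The \emph{bounds of an interval} $I$ are the at most two bounds that express
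$d\in I$.

\head{1) Freeze Quantifiers.} Let $\theta=x.\psi$. Regard the outermost members of
$\Theta$ in $\psi$ as propositions. At each position $j$ the automaton guesses a
set $X_j$ of subformulae of $\psi$, keeps it as its state, and checks:
\begin{itemize}
\item $\bot\notin X_j$, and the literals in $X_j$ are true in $\sigma_j$;
\item $X_j$ contains both arguments of each of its conjunctions and some argument
of each of its disjunctions;
\item if $\alpha\until\beta\in X_j$, then $j<N$, and $\beta\in X_{j+1}$ or
$\{\alpha,\alpha\until\beta\}\subseteq X_{j+1}$;
\item if $\G\alpha\in X_j$ and $j<N$, then $\{\alpha,\G\alpha\}\subseteq X_{j+1}$;
\item the mirror images of the last two conditions hold for $\since$ and $\Hi$;
\item $\psi\in X_j$ if the transition is marked.
\end{itemize}
The guard of the transition consists of the bounds of all $I$ with
$(T-x\in I)\in X_j$. On an accepting path for $(\tau_i,\tau_i)$, every member of
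$X_j$ holds at $j$ with $x=\tau_i$. This follows by induction on formulae: the
word is finite, so an $\until$ or $\since$ cannot be postponed forever.
Conversely, if $\theta$ holds at $i$, the sets of true subformulae form an
accepting path. This gives ($*$).

\head{2) Pnueli Automata Modalities.} Let
$\theta=\mathcal F^k_{I_1,\dots,I_k}(B_1,\dots,B_{k+1})(S)$. Each member of $S$ is
a Boolean combination over $\Sigma\cup\Theta$, so $S_j$ can be read off
$\sigma_j$. The automaton waits in a separate initial state until it takes a
marked transition, which starts $B_1$. From that position on, it feeds $S_j$ to
the current $B_w$. If $B_w$ is then in a final state and $w\le k$, it may
\emph{switch}: it adds the bounds of $I_w$ to the guard, starts $B_{w+1}$, and
feeds $S_j$ to $B_{w+1}$ too. It may switch several times within one transition.
The final states are those of $B_{k+1}$. A switch out of $B_w$ at position $j$ is
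exactly a choice $i_w=j$, so ($*$) holds.

For $\mathcal P^k$, build the same automaton with $-I_w$ in place of $I_w$,
reverse its transitions, and exchange its initial and final states.

\head{3) Removing the Constant 0.} In both constructions the bounds come from a
non-adjacent set of intervals. So only the constant $0$ can occur in bounds of
both kinds. A bound with constant $0$ depends only on the sign $e_j\in\{-1,0,1\}$
of $\tau_j-\tau_i$. Given (a), the signs form the unique non-decreasing sequence
with $e_i=0$ such that, whenever $e_{j-1}$ or $e_j$ is $0$, we have $e_{j-1}=e_j$
iff $\eq\in\sigma_j$. Let the automaton guess and check this sequence, keeping the
last sign in its state. It can then evaluate the bounds with constant $0$ itself,
and we delete them from the guards. The result $A_\theta$ is separated and still
satisfies ($*$).

\head{4) The Whole Formula.} For 1-$\tptl$, let $A_0$ be the automaton of step 1
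with $\varphi$ in place of $\psi$. For $\pn$, the formula $\varphi$ is a Boolean
combination over $\Sigma\cup\Theta$, and $A_0$ tests it on the letter at the
anchor. Suppose (a) holds. By ($*$) and induction on nesting depth, (c) holds iff
all members of $\Theta$ are correctly recorded. In that case (b) says that
$\varphi$ holds at position $1$. Every timed word can be labelled correctly, so
the equivalence follows. Each automaton has $2^{O(\ell)}$ states and transitions,
and they can be listed in time $2^{O(\ell)}$. \qed
\end{proof}

\section{Satisfiability Checking for Non-Adjacent 1-$\tptl$ and $\pn$}
\label{sec:sat}
\begin{theorem}[Krishna, Madnani, Mazo and Pandya \cite{KMMP21}]\label{thm:main}
Over finite timed words, the satisfiability problems of non-adjacent
1-$\tptl[\until,\since]$ and of non-adjacent $\pn$ are EXPSPACE-complete.
\end{theorem}
Steps 1--4 below prove the upper bound, and step 5 proves the lower bound. Take
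the automata of Lemma~\ref{lem:auto}, and let $Q_\theta$ be the state set of
$A_\theta$. Let $C\ge1$ be the least integer such that all their constants lie in
$[-C,C]$, and put $K=1+\sum_{\theta\in\Theta}(4C|Q_\theta|^2+2)$. Both $C$ and $K$
are $2^{O(\ell)}$.

\head{1) Certificates.} A \emph{certificate} consists of a timed word $\rho$ over
$\Gamma$ and, for each $n\ge0$, a set $Z_n\subseteq[n,n+1)$ of at most $K$
\emph{samples}, with $0\in Z_0$. It must satisfy (a), (b) and the following
condition.
\begin{itemize}
\item[(c$'$)] For all $\theta\in\Theta$ and all $i$ there are
$s,t\in Z_{\lfloor\tau_i\rfloor}$ with $s\le\tau_i\le t$ such that
$A_\theta(\rho,i;s,t)$ and $A_\theta(\rho,i;t,s)$ are both $1$ if
$\theta\in\sigma_i$, and both $0$ otherwise.
\end{itemize}
By \eqref{eq:sandwich}, (c$'$) implies (c). Conversely, suppose (c) holds. Let
$Z_n$ be the union over $\theta$ of the sets given by Lemma~\ref{lem:sample}, and
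add $0$ to $Z_0$. Then (c$'$) holds, again by \eqref{eq:sandwich}. So $\varphi$ is
satisfiable iff a certificate exists. We put $Z_n=\emptyset$ for $n<0$.

\head{2) Evaluating All Anchors for One Pair.} Fix one of the automata,
$A=(Q,Q_0,F,\Delta)$, and a pair $\pi=(s,t)$. Let $\mathit{post}^\pi_j$ and
$\mathit{pre}^\pi_j$ denote image and preimage under the unmarked transitions that
are $\pi$-enabled at $j$. Define sets of states by
\begin{equation}\label{eq:rec}
L^\pi_0=Q_0,\quad L^\pi_j=\mathit{post}^\pi_j(L^\pi_{j-1}),\qquad
R^\pi_N=F,\quad R^\pi_{j-1}=\mathit{pre}^\pi_j(R^\pi_j).
\end{equation}
Then $A(\rho,i;\pi)=1$ iff some marked transition that is $\pi$-enabled at $i$
leads from $L^\pi_{i-1}$ to $R^\pi_i$.

We add two formal pairs. Under $\early$, all upper bounds are true and all lower
bounds are false. Under $\late$, the opposite holds. Let $\pi\in Z_n\times Z_n$.
In blocks before $n-C$, every distance from a sample in $Z_n$ is less than $-C$.
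In blocks after $n+C$, every such distance exceeds $C$. Therefore
\begin{equation}\label{eq:far}
\begin{array}{ll}
L^\pi_j=L^{\early}_j&\text{ if positions }1,\dots,j\text{ lie in blocks before }n-C,\\[2pt]
R^\pi_j=R^{\late}_j&\text{ if positions }j+1,\dots,N\text{ lie in blocks after }n+C.
\end{array}
\end{equation}

\head{3) The Algorithm.} The algorithm guesses a certificate in rounds
$m=0,1,\dots$, producing block $m$ in round $m$. For now we let it store real
numbers. The \emph{live} pairs of round $m$ are $\early$, $\late$, and the members
of $Z_n\times Z_n$ for $|n-m|\le C$. For each automaton and each live pair $\pi$
there are two variables $L^\pi$ and $R^\pi$. After $j$ positions they are meant to
hold $L^\pi_j$ and $R^\pi_j$.

Initially the algorithm guesses $Z_0,\dots,Z_C$ with $0\in Z_0$. For every live
$\pi$ it sets $L^\pi=Q_0$ and guesses $R^\pi$. It then repeatedly chooses one of
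three moves, and rejects if a check fails.
\begin{itemize}
\item \emph{Next position.} Guess $\sigma_j$ and $\tau_j\in[m,m+1)$, with
$\tau_j\ge\tau_{j-1}$ if $j>1$ and $\tau_j=0$ if $j=1$. For every live $\pi$,
compute the new $L^\pi$ by \eqref{eq:rec}, guess the new $R^\pi$, and check that
the old $R^\pi$ is its preimage. Using the old $L^\pi$ and the new $R^\pi$ as in
step 2, check (a) and (c$'$) at position $j$, and check (b) if $j=1$.
\item \emph{Next round.} For each pair $\pi$ from $Z_{m-C}$, check that
$R^\pi=R^{\late}$ and discard $\pi$. Guess $Z_{m+C+1}$. For each pair $\pi$ from
this set, put $L^\pi=L^{\early}$ and guess $R^\pi$. Increase $m$.
\item \emph{Stop.} Accept if at least one position has been produced and
$R^\pi=F$ for every live $\pi$.
\end{itemize}
If a certificate exists, then guessing it together with the true sets $R^\pi_j$
leads to acceptance, by \eqref{eq:rec} and \eqref{eq:far}.

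Conversely, consider an accepting computation. The variables $L^\pi$ have their
intended values by forward induction and \eqref{eq:far}. The variable $R^{\late}$
is correct at the stop, and hence throughout by backward induction. Every other
$R^\pi$ is correct at the last moment when $\pi$ is live, by the stop test or by
\eqref{eq:far}, and hence at all earlier moments. So the checks really establish
(a), (b) and (c$'$), and the guessed data form a certificate.

\head{4) Space.} The numbers $j$ and $m$ need not be stored. Represent a sample in
$Z_n$ by its offset $n-m\in[-C,C]$ and its fractional part. For the latest time
stamp, keep its fractional part and whether it belongs to the current round. If
$\tau_j$ is in block $m$ and $s\in Z_n$, then comparing $\tau_j-s$ with an integer
$c$ amounts to comparing $m-n$ with $c$ and, in case of equality, comparing the
fractional parts of $\tau_j$ and $s$. So the algorithm only guesses values in
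$[0,1)$ and compares them with one another and with $0$.

It is therefore enough to store the order, with ties, of $0$ and the current
fractional parts. Guessing a value becomes guessing its place in this order, not
below $0$. Every computation with reals induces a computation with orders.
Conversely, a computation with orders can be given real values one step at a time,
because $[0,1)$ is dense and has no greatest element.

What remains is an order on $O(CK)$ elements and, for each automaton, two sets of
states for each of $O(CK^2)$ live pairs. This takes space $2^{O(\ell)}$. By
Savitch's theorem, nondeterministic and deterministic exponential space coincide
\cite{Sav70}. The upper bound follows.

\head{5) The Lower Bound.} Let $I$ be an interval $[l,u)$ with
$0\le l<u\le\infty$. Write $\F_I\alpha$ (respectively $\G_I\alpha$) for the
statement that $\alpha$ holds at some (respectively every) later position whose
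distance lies in $I$. We omit $I=[0,\infty)$. Both operators are available in both
logics. In non-adjacent 1-$\tptl$ they are
\[
x.\big(\top\until(\alpha\wedge T-x\in I)\big)\quad\text{and}\quad
x.\G\big(T-x\in(-\infty,l)\vee T-x\in[u,\infty)\vee\alpha\big),
\]
where the middle disjunct is dropped if $u=\infty$. In $\pn$, the formula
$\F_I\alpha$ is $\mathcal F^1_I(B_1,B_2)(\{\alpha\})$, where $B_1$ accepts the
words of length at least two that end in $\{\alpha\}$ and $B_2$ accepts all words.
Then $\G_I\alpha$ is $\neg\F_I\neg\alpha$.

Take a deterministic one-tape Turing machine that runs in exponential space and
repeats its configuration once it halts. Write its computation on a non-empty
input $w$ as an infinite word $y_1y_2\dots=\#\gamma_0\#\gamma_1\dots$, with the
state attached to the scanned cell. Each $\#\gamma_r$ has the same length
$W\ge|w|+2$, exponential in a polynomial of $|w|$. As usual, there is a fixed
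function $f$ with $y_{j+W}=f(y_{j-1},y_j,y_{j+1})$ for all $j\ge2$.

Put $D=W+1$, and suppose that consecutive time stamps differ by an amount in
$[D,D+1)$. For $1\le k\le D$ we have $(k-1)(D+1)<kD$. Hence, for $j'>j$,
\[
\tau_{j'}-\tau_j\ge kD\quad\text{iff}\quad j'-j\ge k .
\]
For $1\le k\le W$, the formula $\Box_k\alpha=\G_{[kD,(k+1)D)}\alpha$ thus says
that $\alpha$ holds $k$ positions ahead if that position exists. Use the letters
of the computation as propositions, and take the conjunction of the following.
\begin{itemize}
\item Every position carries exactly one letter and satisfies
$\G_{[0,D)}\bot\wedge(\G\bot\vee\F_{[0,D+1)}\top)$. This enforces the spacing.
\item The first position satisfies
$\#\wedge\bigwedge_{k=1}^{|w|}\Box_k\,y_{k+1}\wedge
\G_{[(|w|+1)D,\,WD)}\mathit{blank}\wedge\Box_W\#$.
\item For all letters $a,b,c$, every position satisfies
$\neg a\vee\Box_1\big(\neg b\vee\Box_1\neg c\vee\Box_Wf(a,b,c)\big)$.
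\item Some later position carries an accepting state.
\end{itemize}
The models of this formula are exactly the suitably spaced prefixes of
$y_1y_2\dots$ that contain an accepting state. The formula can be written in
polynomial time, since its constants are in binary. So both logics are
EXPSPACE-hard, and Theorem~\ref{thm:main} is proved. \qed

\section{Conclusion}
Non-adjacency enters the upper bound through one fact: in each block, moving the
frozen time affects either only lower bounds or only upper bounds. This limits the
number of frozen times that have to be distinguished, and the same sampling lemma
serves for future and past, for negation, and for both logics.

The proof also shows where the exponential cost arises. For $\pn$ the automata
have polynomially many states, whatever the arity of the modalities, and their
transitions can be enumerated from the formula in polynomial space. If constants
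are written in unary, then $C$ and $K$ are polynomial too, and the same algorithm
decides non-adjacent $\pn$ in PSPACE. The sampling lemma concerns a single frozen
time, and we make no claim about formulae with several variables.

\end{document}
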